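# Inverse problems with disjoint sources and receivers: linear non-uniqueness and nonlinear uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether a medium is determined when sources act on one set and receivers lie on a disjoint set. For linear boundary measurements the answer is no. The Calderón problem for Schrödinger potentials fails in the Euclidean ball for any two caps with disjoint closures. The wave problem fails for conformally Euclidean metrics, even when sources and receivers cover almost all of the boundary. A power nonlinearity reverses the answer: by second order linearization, one receiver at one point determines the whole Dirichlet-to-Neumann map of the source set. Likewise, the dissipative surface quasi-geostrophic equation determines a closed surface from arbitrary source and receiver sets.

## 1. Introduction

Manifolds are smooth, compact and connected, of dimension $n\ge2$. Coefficients are smooth and real. Let $S,R\subset\partial M$ be nonempty open sets, and suppose that $0$ is not a Dirichlet eigenvalue of $-\Delta_g+q$. Define
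$$\Lambda^{S,R}_{g,q}f=\partial_\nu u|_R,\qquad (-\Delta_g+q)u=0,\quad u|_{\partial M}=f\in C_c^\infty(S).$$
Define $\mathcal H_g^{S,R}$ in the same way for $(\partial_t^2-\Delta_g)u=0$, with zero initial data and $f\in C_c^\infty((0,\infty)\times S)$.

The *disjoint data problem* concerns the case $\overline S\cap\overline R=\emptyset$. Does $\Lambda^{S,R}_{g,q}$ determine $q$ when $g$ is known (question (Q3) in [DKN])? Does $\mathcal H_g^{S,R}$ determine $(M,g)$ up to isometry (the problem of [LO])?

### 1.1 Previous results

**Elliptic equations.** When $S=R$, the potential is determined in dimension two [IUY1, GT]. A 2026 preprint [O] proves that the metric is determined when $S=R$, $q=0$ and $n\ge3$.

Kenig, Sjöstrand and Uhlmann [KSU] determine $q$ in $\mathbb R^n$, $n\ge3$, when $S$ and $R$ are neighbourhoods of the back and front faces of the boundary. For a ball these faces are complementary caps. Kenig and Salo [KS] remove the overlap. For disjoint sets on a disc, uniqueness holds when $S$ and $R$ consist of two interlaced pairs of arcs [IUY2].

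Daudé, Kamran and Nicoleau [DKN] found a conformal gauge for metrics at a fixed frequency. They also found counterexamples for potentials, but these require $S$ and $R$ to lie on different components of the boundary.

**Waves.** Lassas and Oksanen [LO] proved that $\mathcal H_g^{S,R}$ determines $(M,g)$ under exact controllability, or under the Hassell–Tao eigenfunction bound. For interior sources see [LNOY].

On *closed* manifolds, Ylinen [Y] recently obtained uniqueness and non-uniqueness results separated by a sharp spectral threshold. I claim no priority for non-uniqueness on closed manifolds, and I have not compared his construction with the one in Section 5.

**Nonlinear equations.** Higher order linearization [KLU] has been applied to wave equations with disjoint data [FLO] and with a one-point receiver [T]. The corresponding elliptic results [KU, ST] recover a nonlinear term when the linear part is known. Manifolds have also been recovered from local measurements of fractional diffusion [HLYZ] and of Navier–Stokes flow [KOZ].

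### 1.2 Nonlinear uniqueness

Fix an integer $p\ge2$ and consider
$$-\Delta_gu+qu+au^p=0\ \text{ in }M,\qquad u|_{\partial M}=f. \tag{1}$$
We keep the assumption that $0$ is not a Dirichlet eigenvalue of $-\Delta_g+q$. For real $f$ small in $C^{2,1/2}$, the implicit function theorem gives a unique small solution $u^f$, depending smoothly on $f$. The linearized Dirichlet problem at $u^f$ is invertible, and $u^f$ is smooth when $f$ is.

**Theorem 1.** *Let $(M_j,g_j,q_j,a_j)$, $j=1,2$, be as above. Suppose that the manifolds share an open subset $U$ on which $g_1=g_2$ and $a_1=a_2\neq0$, and that $S=U\cap\partial M_j$ is nonempty. Let $z_j\in\partial M_j\setminus S$ be any points. If*
$$\partial_\nu u_1^f(z_1)=\partial_\nu u_2^f(z_2)\quad\text{for all small }f\in C_c^\infty(S), \tag{2}$$
*then $\partial_\nu u_1^f=\partial_\nu u_2^f$ on $S$ for all such $f$. In particular, $\Lambda^{S,S}_{g_1,q_1}=\Lambda^{S,S}_{g_2,q_2}$.*

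There is no condition on the geometry or on the position of the receiver. The potentials are not assumed to agree anywhere.

**Corollary.** *Let $M_1=M_2=M$, $a_1=a_2=1$ and $z_1=z_2=z\notin S$, and assume (2).*

*(a) If $M$ is an oriented surface and $g_1=g_2$, then $q_1=q_2$.*

*(b) If $M$ is a Euclidean domain, $n\ge3$ and $S=\partial M\setminus\{z\}$, then $q_1=q_2$.*

*(c) If $n\geq3$, $q_1=q_2=0$ and $g_1=g_2$ near $S$, then $g_1$ and $g_2$ are isometric.*

Part (c) relies on the preprint [O]. Nothing else in this paper does.

Next, let $(M,g)$ be a closed oriented surface, and write $\{\phi,\psi\}=\nabla^\perp\phi\cdot\nabla\psi$. Let $K=(-\Delta_g)^{-1/2}$, defined to be zero on constants. For fixed $\frac12<\alpha\le1$, the dissipative surface quasi-geostrophic equation is
$$\partial_t\theta+\{K\theta,\theta\}+(-\Delta_g)^\alpha\theta=f,\qquad\theta(0)=0. \tag{3}$$

**Theorem 2.** *Let two closed oriented surfaces share nonempty open sets $S$ and $R$, with the same metric and orientation on $S$. Let $T>0$. If $\theta_1^f(T)=\theta_2^f(T)$ on $R$ for all small $f\in C_c^\infty((0,T)\times S)$, then the surfaces are isometric.*

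### 1.3 Linear non-uniqueness

**Theorem 3.** *Let $B\subset\mathbb R^n$, $n\ge2$, be the unit ball with the Euclidean metric $e$. Let $S,R\subset\partial B$ be any two open caps with disjoint closures. There is a one-parameter family of distinct potentials $q_\tau\in C^\infty(\overline B)$ for which $\Lambda^{S,R}_{e,q_\tau}$ is independent of $\tau$. The potentials are nonnegative, vanish near $\overline S\cup\overline R$, and can be taken arbitrarily small.*

Thus uniqueness fails on a convex domain with connected boundary. The theorems of [KSU, KS] are sharp in the ball, since an arbitrarily thin gap between the caps destroys uniqueness. In the disc, Corollary (a) shows that the same potentials are distinguished from a single point of $R$ once $u^2$ is added to the equation.

For the last result, let $N$ be a compact connected smooth domain in $\{(r,x'):r>0,\ x'\in\mathbb R^{n-2}\}$. Let
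$$\Omega=\{(r\cos\vartheta,r\sin\vartheta,x'):(r,x')\in N\}\subset\mathbb R^n.$$
For example, $\Omega$ may be an annulus or a solid torus.

**Theorem 4.** *For every $\varepsilon>0$ there are open sets $S,R\subset\partial\Omega$ with disjoint closures, and conformally Euclidean metrics $g_1,g_2$ on $\Omega$, such that:*

- *$S\cup R$ omits a fraction less than $\varepsilon$ of the area of $\partial\Omega$;*
- *$g_1=g_2$ near $\overline S\cup\overline R$;*
- *$\mathcal H^{S,R}_{g_1}=\mathcal H^{S,R}_{g_2}$ and $\Lambda^{S,R}_{g_1,0}=\Lambda^{S,R}_{g_2,0}$;*
- *$(\Omega,g_1)$ and $(\Omega,g_2)$ are not isometric by any map.*

Hence the Lassas–Oksanen theorem is false without an additional hypothesis. To my knowledge, Theorems 1–4 are new.

### 1.4 Method

The positive results adapt the idea of Li and Wang [LW], who recover the velocity law of an active scalar on the flat torus when $S=R$. They linearize twice to obtain an identity for products of linear solutions. They then use unique continuation and localized test functions to extract pointwise information.

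Here that product is localized *at the source set*. Two sources interact there, and the interaction depends on the field at a place where we have no receiver. By unique continuation, a distant receiver detects the interaction. The source set therefore acts as a receiver.

Theorems 3 and 4 are separate constructions. They show that the first linearization alone cannot suffice.

## 2. Proof of Theorem 1

We linearize at a nonzero solution, as in [IS], and use oscillating boundary data, as in [KV].

### 2.1 The two linearizations

Let $P=-\Delta_g+V$ have an invertible Dirichlet problem, with Green's function $G$. Let $v=-\partial_{\nu_z}G(z,\cdot)$ be its Poisson kernel at $z\notin S$. It is standard that $v\in L^1(M)\cap C^\infty(M\setminus\{z\})$, that $Pv=0$ in the interior, and that $v=0$ on $\partial M\setminus\{z\}$. If $w\in C^\infty(M)$ has boundary value in $C_c^\infty(S)$, Green's formula gives
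$$\partial_\nu w(z)=-\int_Mv\,Pw\,dV+\int_Sw\,\partial_\nu v\,dS. \tag{4}$$

The function $\partial_\nu v$ is nonzero on a dense subset of $S$. Otherwise $v$ would have zero Cauchy data on an open set, and so $v=0$ by unique continuation. This contradicts (4) for any $w$ with $w|_{\partial M}=0$ and $\partial_\nu w(z)\ne0$.

Fix a small $f\in C_c^\infty(S)$, and put
$$V_j=q_j+pa_j(u_j^f)^{p-1},\qquad c_j=p(p-1)a_j(u_j^f)^{p-2},\qquad P_j=-\Delta_{g_j}+V_j.$$
Let $v_j$ be the Poisson kernel of $P_j$ at $z_j$. Let $w_j^h$ solve $P_jw_j^h=0$ with boundary value $h\in C_c^\infty(S)$.

For real $h$, the first derivative of $u_j^{f+\epsilon h}$ at $\epsilon=0$ is $w_j^h$. The second derivative $W_j$ satisfies
$$P_jW_j=-c_j(w_j^h)^2,\qquad W_j|_{\partial M_j}=0.$$
Differentiating (2) once and twice, and using (4), we obtain
$$\partial_\nu v_1=\partial_\nu v_2\quad\text{on }S, \tag{5}$$
$$I(h):=\int_{M_1}c_1v_1|w_1^h|^2\,dV-\int_{M_2}c_2v_2|w_2^h|^2\,dV=0. \tag{6}$$
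Identity (6) also holds for complex $h$, because $|w^h|^2=(w^{\operatorname{Re}h})^2+(w^{\operatorname{Im}h})^2$.

### 2.2 Concentrating the interaction at $S$

Take boundary normal coordinates $(y,s)$ in $U$ near a point of $S$, with $s\ge0$. Then
$$\Delta_g=\partial_s^2+\ell(y,s)\partial_s+\Delta_s,$$
where $\Delta_s$ is the Laplacian of the level set of $s$. By (5), $b=\partial_sv_j|_{s=0}$ does not depend on $j$.

Let $\rho(y)=|dy_1|_g$ at $s=0$. For a real smooth $\chi(y)$ compactly supported in the chart, set $h_k=\chi e^{iky_1}$.

**Lemma.** *The following expansions hold as $k\to\infty$.*

*(i) If $c_1=c_2$ on $S$, then*
$$I(h_k)=\frac{2}{k^{3}}\int_S\frac{b\,\partial_s(c_1-c_2)\,\chi^2}{(2\rho)^3}\,dS+O(k^{-4}).$$

*(ii) If $c_1=c_2=c$ on $U$, and $V_1-V_2=d(y)s^m+O(s^{m+1})$ with $m\in\{0,1\}$, then*
$$I(h_k)=-\frac{(m+1)!\,(m+3)}{k^{m+4}}\int_S\frac{c\,b\,d\,\chi^2}{(2\rho)^{m+4}}\,dS+O(k^{-m-5}).$$

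*Proof.* In both cases write $V_1-V_2=d(y)s^m+O(s^{m+1})$, taking $m=0$ in case (i).

*Step 1: the Poisson kernels.* The function $\zeta=v_1-v_2$ has zero Cauchy data at $s=0$, and
$$\partial_s^2\zeta=-\ell\,\partial_s\zeta-\Delta_s\zeta+V_1\zeta+(V_1-V_2)v_2.$$
The last term is $b\,d\,s^{m+1}+O(s^{m+2})$. Comparing Taylor coefficients in $s$ successively gives
$$\zeta=\frac{b\,d\,s^{m+3}}{(m+2)(m+3)}+O(s^{m+4}). \tag{7}$$

*Step 2: the oscillating solutions.* Put $\tau=ks$ and expand the coefficients of $P_j$ in Taylor series in $s$. This gives
$$e^{-iky_1}P_je^{iky_1}\sim k^2\Big(L_0+\sum_{i\ge1}k^{-i}L_{j,i}\Big),\qquad L_0=-\partial_\tau^2+\rho^2.$$
The $L_{j,i}$ are differential operators in $(y,\tau)$ with coefficients polynomial in $\tau$. The potential enters only through the term $\tau^i\partial_s^iV_j(y,0)/i!$ of $L_{j,i+2}$.

Let $\mathcal A$ consist of the functions $\pi(y,\tau)e^{-\rho(y)\tau}$, where $\pi$ is a polynomial in $\tau$ with smooth coefficients supported in $\operatorname{supp}\chi$. Each $L_{j,i}$ preserves $\mathcal A$. Also
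$$L_0(\pi e^{-\rho\tau})=(-\partial_\tau^2\pi+2\rho\,\partial_\tau\pi)e^{-\rho\tau}.$$
So for each $F\in\mathcal A$, the problem $L_0A=F$, $A|_{\tau=0}=0$, has a unique solution in $\mathcal A$. Define $A_{j,0}=\chi e^{-\rho\tau}$ and, for $l\ge1$,
$$L_0A_{j,l}=-\sum_{i=1}^lL_{j,i}A_{j,l-i},\qquad A_{j,l}|_{\tau=0}=0.$$

Let $\eta(s)$ be a cutoff with small support, equal to $1$ near $0$. Set
$$\tilde w_j=\eta(s)e^{iky_1}\sum_{l=0}^8k^{-l}A_{j,l}(y,ks).$$
This function has boundary value $h_k$, and Taylor's theorem gives $P_j\tilde w_j=O(k^{-7})$ uniformly. The Dirichlet inverse of $P_j$ is bounded on $L^\infty$, so $w_j^{h_k}-\tilde w_j=O(k^{-7})$ uniformly on $M_j$. Since $v_j\in L^1$, replacing $w_j^{h_k}$ by $\tilde w_j$ changes $I(h_k)$ by $O(k^{-7})$. Both integrals then lie in the common chart.

By the recursion, $A_{1,l}=A_{2,l}$ for $l<m+2$. The difference $E=A_{1,m+2}-A_{2,m+2}$ satisfies
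$$L_0E=-d\,\chi\,\tau^me^{-\rho\tau},\qquad E|_{\tau=0}=0. \tag{8}$$
In particular, $E$ is real.

*Step 3: the integral.* Split the integrand as
$$(c_1-c_2)v_1|\tilde w_1|^2+c_2\zeta|\tilde w_1|^2+c_2v_2\big(|\tilde w_1|^2-|\tilde w_2|^2\big). \tag{9}$$
We use (7), together with
$$v_j=b\tau/k+O(\tau^2/k^2),\qquad dV=k^{-1}(1+O(\tau/k))\,d\tau\,dS.$$
All remainders in the integrand decay exponentially in $\tau$. Up to $O(k^{-m-5})$, the last two terms of (9) contribute
$$k^{-m-4}\int_Sc_2b\int_0^\infty\left[\frac{d\,\chi^2\tau^{m+3}e^{-2\rho\tau}}{(m+2)(m+3)}+2\chi\,\tau e^{-\rho\tau}E\right]d\tau\,dS.$$

The first term in brackets integrates to $(m+1)!\,d\,\chi^2(2\rho)^{-m-4}$. For the second, put
$$Z=\Big(\frac{\tau^2}{4\rho}+\frac{\tau}{4\rho^2}\Big)e^{-\rho\tau}.$$
Then $L_0Z=\tau e^{-\rho\tau}$ and $Z(0)=0$. Integration by parts and (8) give
$$2\chi\int_0^\infty\tau e^{-\rho\tau}E\,d\tau=-2d\,\chi^2\int_0^\infty Z\,\tau^me^{-\rho\tau}\,d\tau=-\frac{(m+1)!\,(m+4)\,d\,\chi^2}{(2\rho)^{m+4}}.$$
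Adding the two values proves (ii), where the first term of (9) vanishes.

In case (i), the last two terms of (9) contribute $O(k^{-4})$. The first contributes
$$k^{-3}\int_Sb\,\partial_s(c_1-c_2)\,\chi^2\int_0^\infty\tau^2e^{-2\rho\tau}\,d\tau\,dS+O(k^{-4}).$$
This proves (i). ∎

### 2.3 Conclusion

By (6), the leading coefficients in the Lemma vanish for every chart and every $\chi$. Their integrands therefore vanish pointwise. We may cancel $b$, since it is nonzero on a dense set. Write $a=a_1=a_2$ on $U$.

*Case $p=2$.* Here $c_j=2a\ne0$ on $U$. Part (ii) with $m=0$ gives $V_1=V_2$ on $S$. We can then apply (ii) with $m=1$, which gives $\partial_sV_1=\partial_sV_2$ on $S$. Since $u_1^f=u_2^f=f$ on $S$, this reads
$$\partial_s(q_1-q_2)+2a\,\partial_s(u_1^f-u_2^f)=0\quad\text{on }S.$$
Taking $f=0$ shows that the first term vanishes. Hence the second vanishes for every small $f$.

*Case $p\ge3$.* Here $c_1=c_2$ on $S$, and part (i) gives $f^{p-3}\partial_s(u_1^f-u_2^f)=0$ on $S$. The normal derivatives thus agree wherever $f\neq0$. At a zero $y$ of $f$, apply this to $f+\epsilon h$ with $h(y)=1$, and let $\epsilon\to0$.

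In both cases $\partial_\nu u_1^f=\partial_\nu u_2^f$ on $S$. Differentiating at $f=0$ gives $\Lambda^{S,S}_{g_1,q_1}=\Lambda^{S,S}_{g_2,q_2}$. ∎

*Proof of the Corollary.* Combine Theorem 1 with the following results.

(a) On a compact oriented surface with known metric, $\Lambda^{S,S}_{g,q}$ determines a smooth $q$ for every nonempty open $S$ [GT].

(b) The space $C_c^\infty(\partial M\setminus\{z\})$ is dense in $H^{1/2}(\partial M)$, so the full Dirichlet-to-Neumann maps agree. On a Euclidean domain with $n\ge3$, the full map determines $q$ [SU].

(c) For $n\ge3$, the form $(f,h)\mapsto\int_Sh\,\Lambda^{S,S}_{g,0}f\,dS$ on any nonempty open $S$ determines $g$ up to a diffeomorphism fixing $S$ [O]. ∎

## 3. Proof of Theorem 2

Shrink $S$ to a coordinate disc. Write $A_j=(-\Delta_{g_j})^\alpha$ and
$$Q_j(\phi,\psi)=\{K_j\phi,\psi\}+\{K_j\psi,\phi\}.$$
The map $Q_j:H^3\times H^3\to H^2$ is bounded. Also $\|e^{-tA_j}\|_{H^2\to H^3}\le Ct^{-1/(2\alpha)}$ on $(0,T)$, and this bound is integrable. Apply the implicit function theorem to Duhamel's formula for (3). It gives a unique small solution in $C([0,T];H^3)$, depending smoothly on small $f\in L^1(0,T;H^3)$.

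Let $\phi,\psi\in C_c^\infty(S)$. Use the sources $\epsilon_1\gamma_1(t)\phi+\epsilon_2\gamma_2(t)\psi$, with arbitrary $\gamma_i\in C_c^\infty(0,T)$. The first derivative at $\epsilon=0$ gives
$$e^{-tA_1}\phi=e^{-tA_2}\phi\quad\text{on }R,\qquad0<t<T. \tag{10}$$
The mixed second derivative shows that $J_1=J_2$ on $R$ for $t_1,t_2\in(0,T)$, where
$$J_j(t_1,t_2)=\int_{\max(t_1,t_2)}^Te^{-(T-t)A_j}Q_j\big(e^{-(t-t_1)A_j}\phi,\ e^{-(t-t_2)A_j}\psi\big)\,dt.$$
The integrand is smooth up to the endpoints, because $\phi$ and $\psi$ are smooth. At $t_1=t_2$, the left $t_1$-derivative of $J_j$ minus the right one is therefore $e^{-(T-t_2)A_j}Q_j(\phi,\psi)$. So these two functions agree on $R$.

Now $Q_j(\phi,\psi)\in C_c^\infty(S)$, so (10) applies to it. Hence $F=Q_1(\phi,\psi)-Q_2(\phi,\psi)$ satisfies $e^{-tA_1}F=0$ on $R$ for $0<t<T$. By analyticity this holds for all $t>0$. Letting $t\to\infty$ shows, one eigenvalue at a time, that each eigenspace component of $F$ vanishes on $R$. By unique continuation, $F=0$.

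Let $D$ be the operator $K_1-K_2$ from $C_c^\infty(S)$ to $C^\infty(S)$. We have proved the identity that is central in [LW]:
$$\{D\phi,\psi\}+\{D\psi,\phi\}=0.$$
Each $K_j$ is a pseudodifferential operator whose full symbol is determined locally by the metric [Se]. Thus $D$ has a smooth symmetric kernel $D(x,y)$ on $S\times S$.

Following [LW], take $\phi$ and $\psi$ with disjoint supports. The two brackets then have disjoint supports, so each vanishes. Choosing $\psi$ to equal a coordinate function near a point $x\notin\operatorname{supp}\phi$ gives $d(D\phi)(x)=0$. Hence $d_xD(x,y)=0$ for $x\ne y$. By continuity and symmetry, the kernel is constant.

It follows that $K_1\phi=K_2\phi$ on $S$ for every $\phi\in C_c^\infty(S)$ of mean zero. By [FGKU, Theorem 1.1], two closed manifolds are isometric if their metrics agree on an open set and this equality holds there. ∎

## 4. Proof of Theorem 3

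We separate variables, as in [DKN]. The additional observations are that a ball minus two boundary points is conformal to an infinite cylinder, and that translating a potential on a line preserves its transmission coefficient.

**The potentials.** In the hyperbolic metric of $B$, the rims of the two caps bound ultraparallel hyperplanes. Take a Möbius map from $B$ to the half-space $\{x_n>0\}$ that sends the ends of their common perpendicular to $0$ and $\infty$. After a dilation, $S$ and $R$ become the boundary sets $\{|x|<e^{-L}\}$ and $\{|x|>e^{L}\}\cup\{\infty\}$, for some $L>0$.

Write $x=e^t\omega$, with $\omega$ in the closed hemisphere $\Sigma$. This identifies $\overline B$ minus two points with $\mathbb R\times\Sigma$. The Euclidean metric of $B$ becomes $\kappa^2(dt^2+d\omega^2)$. The factor $\kappa$ is smooth and positive. It is bounded, because the inverse Möbius map has derivative $O((1+|x|^2)^{-1})$.

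Choose a nonzero $W\in C_c^\infty((-L/2,L/2))$ with $W\ge0$, as small as desired. Set
$$q_\tau=\kappa^{-2}W(t-\tau),\qquad|\tau|<L/2.$$
These potentials are distinct, nonnegative and smooth on $\overline B$. They vanish near $\overline S\cup\overline R$.

**Separation of variables.** Fix $f\in C_c^\infty(S)$, and let $u_\tau$ solve $(-\Delta+q_\tau)u_\tau=0$ with boundary value $f$. By covariance of the conformal Laplacian, the bounded function $\tilde u=\kappa^{(n-2)/2}u_\tau$ solves
$$\Big(-\partial_t^2-\Delta_\Sigma+\tfrac{(n-2)^2}4+W(t-\tau)\Big)\tilde u=0.$$
Let $\varphi$ be a Dirichlet eigenfunction of $-\Delta_\Sigma+(n-2)^2/4$, with eigenvalue $\beta^2$, $\beta>0$. Then $y(t)=\int_\Sigma\tilde u\varphi$ is bounded, and
$$-y''+(\beta^2+W(t-\tau))y=F,\qquad F(t)=-\int_{\partial\Sigma}\kappa^{(n-2)/2}f\,\partial_\nu\varphi. \tag{11}$$
The function $F$ is bounded, supported in $t\le-L$, and independent of $\tau$.

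A bounded solution of the homogeneous equation decays exponentially at both ends. It therefore vanishes, by integration by parts and $W\ge0$.

Let $\psi_\pm^\tau$ be the homogeneous solutions equal to $e^{\mp\beta t}$ for $\pm t\ge L$. By the preceding remark, their Wronskian $\mathcal W=(\psi_-^\tau)'\psi_+^\tau-\psi_-^\tau(\psi_+^\tau)'$ is nonzero. Moreover,
$$\psi_\pm^\tau(t)=e^{\mp\beta\tau}\psi_\pm^0(t-\tau),$$
so $\mathcal W$ does not depend on $\tau$. The unique bounded solution of (11) is
$$y(t)=\mathcal W^{-1}\Big(\psi_+^\tau(t)\int_{-\infty}^t\psi_-^\tau F+\psi_-^\tau(t)\int_t^\infty\psi_+^\tau F\Big).$$
For $t\ge L$ this equals $\mathcal W^{-1}e^{-\beta t}\int e^{\beta t'}F(t')\,dt'$, which is independent of $\tau$.

The eigenfunctions $\varphi$ are complete. Hence $u_\tau$ is independent of $\tau$ on $\{t\ge L\}$, and so is $\partial_\nu u_\tau|_R$. ∎

## 5. Proof of Theorem 4

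### 5.1 A matrix identity

The following identity is related to the $SL_2$ trace identities of Horowitz [H]. For $X,Y\in SL_2(\mathbb R)$ and an integer $m\ge0$, put
$$A_1=XYXX,\quad B_1=XY,\qquad A_2=XXYX,\quad B_2=YX.$$
Then
$$A_1^{-1}-Y^mB_1Y^m=A_2^{-1}-Y^mB_2Y^m. \tag{12}$$

To prove it, recall that the adjugate of $2\times2$ matrices is linear and reverses products. It equals the inverse on $SL_2$, and it acts as $-1$ on traceless matrices.

Let $C=XY-YX$. Both $C$ and $XC$ are traceless, so $-XC=\operatorname{adj}(XC)=-CX^{-1}$. Thus $XCX=C$, and likewise $YCY=C$. Now $A_1-A_2=-XCX=-C$. Therefore
$$A_1^{-1}-A_2^{-1}=C=Y^mCY^m=Y^m(B_1-B_2)Y^m,$$
which is (12).

### 5.2 The metrics

Write $\Omega=(\mathbb R/2\pi\mathbb Z)\times N$. The Euclidean metric is $r^2(d\vartheta^2+h)$, where $h=r^{-2}(dr^2+|dx'|^2)$ has constant scalar curvature $c_0$.

Choose $m\ge2$ with $3/(m+3)<\varepsilon$, and divide the circle into $2m+6$ equal cells. Fix a smooth bump $\beta\ge0$ compactly supported inside one cell. Require that $\{\beta>0\}$ is an interval and that $\beta$ is not symmetric about its midpoint.

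Define $\kappa_j$ to be a translate of $1+\beta$ on cells labelled $X$, and $1$ on cells labelled $Y$, according to the cyclic words
$$\kappa_1:\ \ Y^m\,(XYXX)\,Y^m\,(XY),\qquad\quad\kappa_2:\ \ Y^m\,(XXYX)\,Y^m\,(YX).$$
Let $I_S$ and $I_R$ be the interiors of the first and second blocks $Y^m$. Set
$$g_j=\kappa_j(\vartheta)^2(d\vartheta^2+h),\qquad S=I_S\times\partial N,\qquad R=I_R\times\partial N.$$
The metrics are conformally Euclidean and agree near $\overline S\cup\overline R$. The omitted fraction of the boundary is $3/(m+3)$.

### 5.3 The data agree

Let $\sigma\ge0$, and let $u_j$ solve $(-\Delta_{g_j}+\sigma^2)u_j=0$ with boundary value $f\in C_c^\infty(S)$. Let $\varphi$ be a Dirichlet eigenfunction of $-\Delta_h$, with eigenvalue $\mu>0$. The periodic function $y_j(\vartheta)=\int_Nu_j\varphi\,dV_h$ satisfies
$$-(\kappa_j^{n-2}y_j')'+(\mu\kappa_j^{n-2}+\sigma^2\kappa_j^n)y_j=F,\qquad F=-\int_{\partial N}f\,\partial_\nu\varphi. \tag{13}$$
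Here $F$ is supported in $I_S$, where $\kappa_j=1$.

Regard $(y_j,\kappa_j^{n-2}y_j')$ as a row vector. The homogeneous equation is a traceless first order system for this vector. Crossing a cell therefore multiplies it on the right by a matrix in $SL_2(\mathbb R)$. The matrix depends only on the label of the cell, and we call it $X$ or $Y$ accordingly. Crossing $I_S$ multiplies the vector by $Y^m$ and then adds a vector $\mathbf F$, which is independent of $j$.

Let $\mathbf a_j$ be the vector at the initial endpoint of $I_R$. Going once around the circle gives $\mathbf a_j=(\mathbf a_jY^mB_jY^m+\mathbf F)A_j$, that is,
$$\mathbf a_j\big(A_j^{-1}-Y^mB_jY^m\big)=\mathbf F.$$
The matrix is invertible, since by positivity the homogeneous equation (13) has no nonzero periodic solution. By (12), it is independent of $j$. Hence $\mathbf a_1=\mathbf a_2$, and $y_1=y_2$ on $I_R$.

Completeness of the eigenfunctions gives $u_1=u_2$ on $I_R\times N$. Taking $\sigma=0$ proves $\Lambda^{S,R}_{g_1,0}=\Lambda^{S,R}_{g_2,0}$.

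For the wave equation, take $f\in C_c^\infty((0,\infty)\times S)$. The solutions are smooth, and their Sobolev norms are bounded in time by conservation of energy. Their Laplace transforms solve the problem just treated, so they agree on $I_R\times N$ for every $\sigma>0$. The waves therefore agree there, and $\mathcal H^{S,R}_{g_1}=\mathcal H^{S,R}_{g_2}$.

### 5.4 The metrics are not isometric

In the arclength variable $d\xi=\kappa_j\,d\vartheta$, we have $g_j=d\xi^2+\kappa_j^2h$. Its scalar curvature is
$$\frac{c_0}{\kappa_j^2}-2(n-1)\frac{\ddot\kappa_j}{\kappa_j}-(n-1)(n-2)\frac{\dot\kappa_j^2}{\kappa_j^2}.$$
This function of $\xi$ is not constant. Otherwise uniqueness for ordinary differential equations would force $\kappa_j\equiv1$, since $\kappa_j=1$ on an interval.

Suppose that $\Phi$ is an isometry. Choose a regular value in the range of the scalar curvature. The components of its level set are slices $\{\xi\}\times N$, so $\Phi$ maps some slice onto a slice. The geodesics normal to a slice are the $\xi$-circles. Hence
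$$\Phi(\xi,y)=(\xi_0\pm\xi,\Phi_0(y)),$$
with a constant sign because $N$ is connected.

Comparing the volumes of slices gives $\kappa_2(\xi_0\pm\xi)=\kappa_1(\xi)$. Since $d\vartheta=d\xi/\kappa_j$, the functions $\kappa_1(\vartheta)$ and $\kappa_2(\vartheta)$ then differ by a rotation or a reflection of the circle.

A reflection is impossible because $\beta$ is not symmetric. A rotation would preserve the cyclic sequence of the numbers of $Y$'s between consecutive $X$'s. These sequences are
$$(0,\ m,\ m+1,\ 1)\qquad\text{and}\qquad(0,\ 1,\ m+1,\ m),$$
and they are not cyclic shifts of each other when $m\ge2$. ∎

**Remark.** The same proof applies when $N$ is a circle, $\sigma>0$, and the source is supported in $I_S\times N$. It gives two non-isometric tori whose resolvents agree from $I_S\times N$ to $I_R\times N$. By analytic continuation and taking residues, their spectral projections agree between these sets, and hence so do the operators $e^{-t(-\Delta)^\alpha}$. Thus Theorem 2 becomes false if the transport term is removed from (3).

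**Limitations.** Theorem 1 assumes that the metric and the nonlinear coefficient are known near $S$. The domains in Theorem 4 are not simply connected, and I do not decide the wave problem on a ball.
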